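\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\CAT}{\operatorname{CAT}}

\title[Fixed points in affine buildings: a short proof]{A short proof of the fixed point theorem for\\ affine buildings of types $\tA_2$ and $\tC_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0cm
\parskip 2mm

\begin{abstract}
Schillewaert, Struyve and Thomas showed that a finitely generated group of elliptic automorphisms of an affine building of type $\tA_2$ or $\tC_2$, discrete or not, has a global fixed point. We give a short proof, by a ping-pong argument based on the angle sum of a triangle with one vertex at infinity.
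\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group acting on a tree has a fixed point as soon as each of its elements has one. This is due to Serre~\cite[I.6.5]{Serre} for simplicial trees and to Morgan and Shalen~\cite[Proposition II.2.15]{MS} for $\R$-trees. The purpose of this note is to give a simple proof of the following $2$-dimensional analogue, which is the main theorem of Schillewaert, Struyve and Thomas~\cite{SST}.

\begin{thmi}\label{thm:main}
Let $X$ be an affine building of type $\tA_2$ or $\tC_2$, not necessarily discrete or metrically complete, and let $G$ be a finitely generated group of automorphisms of $X$. Suppose that each $g\in G$ has a fixed point in $X$. Then some point of $X$ is fixed by all of $G$.
\end{thmi}

Several other approaches are known. For discrete buildings, Theorem~\ref{thm:main} follows from the work of Norin, Osajda and Przytycki~\cite{NOP}, which uses periodic trajectories in rational billiards, and from that of Haettel and Osajda~\cite{HO}, which uses Helly graphs. In type $\tA_2$, Le Bars, L\'ecureux and Schillewaert gave a proof by random walks (see~\cite[Chapter 6]{LeBars} and the account in~\cite[Section 1]{Sch}). Recently Schillewaert~\cite{Sch} extended the theorem to buildings of all types and ranks. His proof builds on work of Hou, Izeki, Ji, Karlsson and Wu~\cite{HIJKW}, and combines random walks, rescaled ultralimits, an induction on dimension and Izeki's theorem on actions with zero drift~\cite{Izeki}.

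The proof closest to ours is the original one, and we keep its outline. Given two subgroups $H$ and $K$ with disjoint fixed point sets, one uses a lemma on generalised polygons to choose $h\in H$ and $k\in K$, and a Busemann function to show that $kh$ has unbounded orbits. This plan, the substance of the local lemma in Section~\ref{sec:local}, and the reduction to complete buildings all come from~\cite{SST}. What is new is that the two long steps of that proof can be bypassed.

First, it is shown in~\cite{SST} that the distance between the two fixed point sets is attained, by means of panel trees and a theorem of Caprace and Lytchak~\cite{CL}; a second proof is the subject of~\cite{LST}. We do not need this fact. The local lemma has room to spare, and so the almost closest points supplied by Ekeland's variational principle are good enough (Section~\ref{sec:distance}).

Second, the proof in~\cite{SST} follows an infinite broken geodesic through $X$, controlling it inductively with apartments and retractions, separately in each type. We work with a single segment $[a,b]$ instead, and consider all the vertices at infinity which are seen from $a$ in one given direction. A comparison of angles at $a$ and $b$, identical in the two types, shows that $kh$ maps this set into itself (Section~\ref{sec:constructions}). The growth of orbits follows at once (Section~\ref{sec:busemann}).

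For complete buildings, and in particular for discrete ones, we use only the basic facts about buildings and $\CAT(0)$ spaces recalled in Section~\ref{sec:proof}. For incomplete buildings we also quote two results of Struyve~\cite{Struyve}, as do~\cite{SST} and~\cite{Sch}. Our references are Parreau~\cite{Parreau} and Kleiner--Leeb~\cite{KL} for buildings, and Bridson--Haefliger~\cite{BH} for $\CAT(0)$ spaces.

\section{Local lemma}\label{sec:local}

A \emph{generalised $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$; we do not assume thickness. The two classes of vertices are called \emph{types}. We give each edge length $\pi/m$, so that distinct vertices of the same type are at distance at least $2\pi/m$. Throughout the paper $m\in\{3,4\}$, and
\[
r=\pi/3 \ \text{ if } m=3, \qquad\qquad r=\pi/8 \ \text{ if } m=4 .
\]
In both cases $\pi/(2m)\le r\le \pi/m$ and $r\le 3\pi/8$. The next statement merges the local lemmas for types $A_2$ and $C_2$ in~\cite[Section 2]{SST}.

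\begin{lemma}\label{lem:local}
Let a group $H$ act on a generalised $m$-gon $\Delta$ by type-preserving automorphisms, and let $u$ be a point of $\Delta$. Assume that $H$ fixes no vertex at distance at most $3\pi/8$ from $u$. Then for each vertex $p$ with $d(p,u)\le r$ there is an $h\in H$ with $d(hp,u)\ge \pi-r$.
\end{lemma}

\begin{proof}
Suppose there is no such $h$. The orbit $Hp$ has at least two elements, since $p$ is not fixed. It is enough to find a vertex $l$ with $d(l,u)\le 3\pi/8$ which is adjacent to every element of $Hp$. Indeed, two distinct vertices have at most one common neighbour, so $l$ is then fixed by $H$, a contradiction.

If $m=3$, then $u$ lies on an edge $\{p,l\}$, and $d(l,u)\le\pi/3$. Each $hp$ is at distance $\pi/3$ or $\pi$ from $l$. The second case would give $d(hp,u)\ge 2\pi/3$, so each $hp$ is adjacent to $l$.

If $m=4$, then no $hp$ is at distance $\pi$ from $p$, as this would give $d(hp,u)\ge 7\pi/8$. Hence any two elements of $Hp$ have a common neighbour. Let $l$ be the common neighbour of $p$ and some $p'\in Hp\setminus\{p\}$, so that $d(l,u)\le \pi/4+\pi/8$. Every other $p''\in Hp$ is adjacent to $l$, since otherwise $p$, $p'$ and $p''$ would give rise to a cycle of length at most $6$.
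\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ be an affine building of type $\tA_2$ or $\tC_2$, with its maximal system of apartments, and put $m=3$ or $m=4$ accordingly. As usual we enlarge the affine Weyl group to contain all translations, so that every point is special. Let $\partial X$ be the boundary of the $\CAT(0)$ space $X$, and let $\Sigma_x$ be the space of directions at $x\in X$. For $y\in X\cup\partial X$ with $y\ne x$, we write $y_x\in\Sigma_x$ for the direction of the geodesic from $x$ to $y$. Thus $\angle_x(y,z)=\angle(y_x,z_x)$. We use three standard properties of buildings (see~\cite[Sections 1 and 2]{Parreau} or~\cite[Section 4]{KL}).

\begin{itemize}
\item[(B1)] Both $\partial X$ and $\Sigma_x$ are generalised $m$-gons, and the distance in $\Sigma_x$ is the angle $\angle$.
\item[(B2)] The map $\xi\mapsto\xi_x$ sends the vertices of $\partial X$ of each type onto the vertices of $\Sigma_x$ of that type.
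\item[(B3)] Two geodesics which leave $x$ in the same direction have a common initial segment of positive length.
\end{itemize}

As in~\cite{SST}, an \emph{automorphism} of $X$ is an isometry which permutes the apartments and the facets. It either preserves or exchanges the two types of vertices of $\partial X$, and in the first case we call it \emph{type-preserving}. A type-preserving automorphism which fixes $x$ also preserves types in $\Sigma_x$, by (B2).

Finally, in a complete $\CAT(0)$ space, any two points $x\ne y$ and any boundary point $\xi$ satisfy~\cite[Proposition II.9.3]{BH}
\begin{equation}\label{eq:sum}
\angle_x(y,\xi)+\angle_y(x,\xi)\le\pi .
\end{equation}

\subsection{Almost closest points of fixed point sets}\label{sec:distance}

We recall Ekeland's variational principle~\cite{Ekeland}, together with its proof.

\begin{lemma}\label{lem:ekeland}
Let $f\ge 0$ be a continuous function on a nonempty complete metric space $(M,\rho)$, and let $\varepsilon>0$. Then there is a $z\in M$ such that $f(y)\ge f(z)-\varepsilon\rho(z,y)$ for all $y\in M$.
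\end{lemma}

\begin{proof}
The set $S(z)=\{y : f(y)+\varepsilon\rho(z,y)\le f(z)\}$ is closed and contains $z$, and $S(y)\subseteq S(z)$ whenever $y\in S(z)$. Starting from any $z_0$, choose $z_{n+1}\in S(z_n)$ with $f(z_{n+1})\le 2^{-n}+\inf_{S(z_n)}f$. Then $S(z_{n+1})$ lies within distance $2^{-n}/\varepsilon$ of $z_{n+1}$. So the nested sets $S(z_n)$ meet in a single point $z$, and $S(z)=\{z\}$.
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose $X$ is complete. Let $H$ and $K$ be finitely generated groups of automorphisms whose fixed point sets $A$ and $B$ are nonempty and disjoint. Then there are $a\in A$ and $b\in B$ such that $H$ fixes no direction in $\Sigma_a$ at angle at most $3\pi/8$ from $b_a$, and $K$ fixes no direction in $\Sigma_b$ at angle at most $3\pi/8$ from $a_b$.
\end{lemma}

\begin{proof}
The sets $A$ and $B$ are closed, so $A\times B$ is complete for the sum metric. Let $(a,b)$ be given by Lemma~\ref{lem:ekeland} for the function $d$ on $A\times B$, with $\varepsilon=1/3$. Note that $a\ne b$.

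Suppose $H$ fixes $w\in\Sigma_a$, and let $c$ be a unit speed geodesic leaving $a$ in the direction $w$. By (B3), each of the finitely many generators of $H$ fixes an initial segment of $c$. So for small $t>0$ we have $c(t)\in A$, and hence $d(c(t),b)\ge d(a,b)-t/3$. The first variation formula~\cite[Corollary II.3.6]{BH} now gives
\[
\cos\angle(w,b_a)=\lim_{t\to 0^+}\frac{d(a,b)-d(c(t),b)}{t}\le\frac13<\cos\frac{3\pi}{8}.
\]
The argument for $K$ is symmetric.
\end{proof}

\subsection{Reductions}\label{sec:reductions}

Incomplete buildings are dealt with by the following results.

\begin{thm}[{Struyve~\cite[Lemma 4.4 and Main Result 1]{Struyve}}]\label{thm:struyve}
Let $X$ be an affine building.
\begin{enumerate}
\item The ultrapower $X'$ of $X$ is a metrically complete affine building of the same type. It contains $X$ isometrically, and isometric actions on $X$ extend to $X'$.
\item A finitely generated group of isometries of $X$ with a bounded orbit fixes a point of $X$.
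\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:main} when $X$ is complete and $G$ is type-preserving.
\end{lemma}

\begin{proof}
The type-preserving subgroup $G^+$ of $G$ has index at most $2$, so it is finitely generated. Its action on $X'$ is again by type-preserving automorphisms, because the type of a segment of $X'$ is by construction the ultralimit of the types of segments of $X$. Each element of $G^+$ fixes a point of $X\subseteq X'$, so by the special case $G^+$ fixes a point of $X'$. Hence $G$ has bounded orbits in $X$, and Theorem~\ref{thm:struyve}(2) applies.
\end{proof}

If $X$ is already complete then Theorem~\ref{thm:struyve} is not needed: a point fixed by $G^+$ has a $G$-orbit with at most two elements, and $G$ fixes their midpoint.

\subsection{Constructions}\label{sec:constructions}

From now on $X$ is complete and all automorphisms are type-preserving.

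\begin{prop}\label{prop:main}
Let $H$ and $K$ be finitely generated groups of automorphisms of $X$ whose fixed point sets are nonempty and disjoint. Then there are $h\in H$ and $k\in K$ such that $kh$ has unbounded orbits.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:main}]
Write $G=\langle s_1,\dots,s_n\rangle$. By induction on $n$ we may assume that $H=\langle s_1,\dots,s_{n-1}\rangle$ has a fixed point, and $K=\langle s_n\rangle$ has one by hypothesis. No element of $G$ has unbounded orbits, so the fixed point sets of $H$ and $K$ meet.
\end{proof}

To prove the proposition, take $a$ and $b$ as in Lemma~\ref{lem:pair}. We first observe that if a vertex at infinity lies well behind $a$, then its direction at $a$ determines its direction at $b$.

\begin{lemma}\label{lem:transport}
Let $\xi$ and $\eta$ be vertices of $\partial X$ with $\xi_a=\eta_a$ and $\angle_a(b,\xi)\ge\pi-\pi/m$. Then $\xi_b=\eta_b$.
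\end{lemma}

\begin{proof}
By (B3) there is a point $x\ne a$ on both of the rays $[a,\xi)$ and $[a,\eta)$, and clearly $x\neq b$. The Euclidean comparison triangle for $a,b,x$ has angle at least $\pi-\pi/m$ at $a$. So its angle at $x$ is strictly less than $\pi/m$ (if the triangle is degenerate, this angle is $0$). Thus $\angle_x(a,b)<\pi/m$. Since $\angle_x(a,\xi)=\pi$, we get $\angle_x(b,\xi)>\pi-\pi/m$, and then $\angle_b(x,\xi)<\pi/m$ by~\eqref{eq:sum}. In the same way $\angle_b(x,\eta)<\pi/m$. By (B2), $\xi_b$ and $\eta_b$ are vertices of the same type. They are less than $2\pi/m$ apart, so they are equal.
\end{proof}

Now let $p$ be a vertex of $\Sigma_a$ nearest to $b_a$, so that $\angle(p,b_a)\le\pi/(2m)\le r$, and put
\[
U=\{\xi \text{ a vertex of } \partial X : \xi_a=p\}.
\]
This set is nonempty by (B2).

\begin{lemma}\label{lem:pingpong}
There are $h\in H$ and $k\in K$ such that for all $\xi\in U$,
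\[
\angle_a(b,h\xi)\ge\pi-r,\qquad \angle_b(a,kh\xi)\ge\pi-r \qquad\text{and}\qquad kh\xi\in U .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:local}, applied to the action of $H$ on $\Sigma_a$, gives an $h\in H$ with $\angle(hp,b_a)\ge\pi-r$. For $\xi\in U$ we have $(h\xi)_a=hp$, which is the first assertion.

As $r\le\pi/m$, Lemma~\ref{lem:transport} shows that the vertex $q=(h\xi)_b$ does not depend on $\xi\in U$. By~\eqref{eq:sum} it satisfies $\angle(q,a_b)\le r$. So Lemma~\ref{lem:local}, applied to the action of $K$ on $\Sigma_b$, gives a $k\in K$ with $\angle(kq,a_b)\ge\pi-r$. Since $(kh\xi)_b=kq$, this is the second assertion.

By~\eqref{eq:sum} once more, $\angle((kh\xi)_a,b_a)\le r$. Hence $(kh\xi)_a$ is a vertex of the same type as $p$, at distance at most $r+\pi/(2m)<2\pi/m$ from $p$. It is therefore equal to $p$.
\end{proof}

\subsection{Busemann functions and end of the proof}\label{sec:busemann}

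For $\xi\in\partial X$ and $x,y\in X$, put
\[
\beta_\xi(x,y)=\lim_{t\to\infty}\big[d(y,c(t))-d(x,c(t))\big],
\]
where $c$ is a geodesic ray with endpoint $\xi$. The limit does not depend on $c$ \cite[Corollary II.8.20]{BH}. Clearly $\beta_\xi(x,y)+\beta_\xi(y,z)=\beta_\xi(x,z)\le d(x,z)$, and $\beta_{g\xi}(gx,gy)=\beta_\xi(x,y)$ for every isometry $g$.

If $c$ starts at $x\neq y$ and $\theta=\angle_x(y,\xi)$, then the $\CAT(0)$ law of cosines gives
\[
d(y,c(t))^2\ge t^2+d(x,y)^2-2t\,d(x,y)\cos\theta\ge \big(t-d(x,y)\cos\theta\big)^2 .
\]
Consequently
\begin{equation}\label{eq:busemann}
\beta_\xi(x,y)\ge -d(x,y)\cos\angle_x(y,\xi).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $h$ and $k$ from Lemma~\ref{lem:pingpong}. Put $g=kh$ and $\delta=d(a,b)\cos r>0$. Since $ga=ka$ and $kb=b$, Lemma~\ref{lem:pingpong} and~\eqref{eq:busemann} show that for every $\xi\in U$,
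\[
\beta_{g\xi}(ga,a)=\beta_{g\xi}(ka,kb)+\beta_{g\xi}(b,a)=\beta_{h\xi}(a,b)+\beta_{g\xi}(b,a)\ge 2\delta .
\]
As $gU\subseteq U$, it follows that for $\xi\in U$ and all $n\geq 1$,
\[
d(g^na,a)\ \ge\ \beta_{g^n\xi}(g^na,a)\ =\ \sum_{i=0}^{n-1}\beta_{g^n\xi}(g^{i+1}a,g^ia)\ =\ \sum_{i=0}^{n-1}\beta_{g^{n-i}\xi}(ga,a)\ \ge\ 2n\delta . \qedhere
\]
\end{proof}

\begin{rmk}
The argument does not cover type $\tG_2$, for which we refer to~\cite{NOP} and~\cite{Sch}. Lemma~\ref{lem:transport} requires $r\le\pi/m$, and for $m=6$ Lemma~\ref{lem:local} fails for all such $r$. A counterexample, already noted in~\cite{SST}, is a rotation of order $3$ of the thin generalised hexagon.
\end{rmk}

\end{document}
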